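\documentclass{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\hinv}[1]{h_{\mathrm{inv}}^{#1}}
\newcommand{\muinv}[1]{\mu_{\mathrm{inv}}^{#1}}

\begin{document}
\title{Classification of the Phases\\ of a Strongly Coupled Map Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
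For a Coupled Map Lattice modelled on Stavskaya's automaton, de Maere proved a phase transition when the expansion $\kappa$ of the local map exceeds $108$, and exponential convergence when $\kappa$ is sufficiently large. We prove both results for every $\kappa>2$, and for every $\kappa>1$ if no singular point is periodic. We also determine all the SRB measures at strong coupling, translation invariant or not, and the limit of every translation invariant initial state of bounded variation. The classification fails at $\kappa=2$.
\end{abstract}

\section{Introduction}

An infinite lattice of interacting chaotic maps may have several natural invariant measures, or phases. At weak coupling this does not happen: there is one SRB measure, and it attracts regular initial states exponentially fast \cite{KL}. At strong coupling one would like an equally complete picture, namely a list of the phases and a description of the states attracted by each of them.

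The known results are mostly existence theorems. Gielis and MacKay \cite{GM} built Coupled Map Lattices (CML) isomorphic to Probabilistic Cellular Automata (PCA) with several phases. Bardet and Keller \cite{BK} found at least two phases for a linear coupling, with a specially designed local map and no symbolic description. The work closest to ours is that of de Maere \cite{dM}, who coupled general piecewise expanding maps in imitation of Stavskaya's PCA. His model is defined for every minimal slope $\kappa>2$. He obtained a second SRB measure for $\kappa>108$. For $\kappa$ above a further, unspecified threshold, he proved that this measure attracts a class of mostly negative initial states exponentially fast. Whether other SRB measures exist was not addressed.

More is known for the automata themselves. The translation invariant stationary measures of Stavskaya's PCA form a segment \cite{VL}, and exponential convergence at low noise is proved in \cite{BKM,dMP}. These results do not transfer to the CML, whose sign process is in general neither Markov nor monotone.

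In this article we give the complete picture for de Maere's model at strong coupling, over his whole range $\kappa>2$. The obstacle for moderate $\kappa$ is that a sign error concentrates the density on a short interval, so that the next error need not be unlikely. We deal with it by coupling two copies of the system through their conditional densities, over long blocks of time.

Several ingredients are borrowed. Conditioning on one side of a unidirectional lattice goes back at least to Keller and Zweim\"uller \cite{KZ}, and the coupling of densities is in the spirit of Young \cite{Y}. We also use disagreement percolation \cite{BM}, Toom's contours \cite{T} in a loop-erased form close to the Toom cycles of \cite{SST}, and the restart argument of oriented percolation \cite{Du}. Our counterexample at $\kappa=2$ is a variant of Keller's W-map \cite{Ke}.

\section{Description of the Model and Main Results}

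\subsection{General setup}

Let $I=[-1,1]$, $I_-=[-1,0]$, $I_+=(0,1]$ and $X=I^{\Z}$. Points of $I_-$ are called negative. For finite $\Lambda\subset\Z$, $I_+^\Lambda$ denotes the event that $x_p>0$ for all $p\in\Lambda$. Let $m^-$ be the product of the Lebesgue measures on $I_-$.

For a function $\rho$ on $I$, $|\rho|$ is its $L^1$ norm and $\|\rho\|$ is the variation of its extension by zero to $\R$. Thus $|\rho|\le2|\rho|_\infty\le\|\rho\|$. For a measure $\mu$ on $X$ and finite $\Omega\subset\Z$, let
\[
\Var_\Omega\mu=\sup_\varphi\mu(\partial_\Omega\varphi),\qquad \|\mu\|=\sup_p\Var_{\{p\}}\mu ,
\]
where $\partial_\Omega=\prod_{p\in\Omega}\partial_p$ and $\varphi$ ranges over the smooth local functions with $|\varphi|_\infty\le1$. As in \cite{dM}, $\cB(X)$ is the space of measures with $\|\mu\|<\infty$. For $\theta\ge1$, the class $\cB(K,\alpha,\theta)$ is defined by
\[
\Var_\Omega\big(\one_{I_+^\Lambda}\mu\big)\le K\alpha^{|\Lambda|}\theta^{|\Omega|}\qquad\text{for all finite }\Lambda,\Omega\subset\Z .
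\]

We shall work in a larger class. A probability measure $\mu$ is \emph{regular} if, for each $p$, the conditional law of $x_p$ given $x_{>p}$ has a density $\rho_p(\,\cdot\,|x_{>p})$. We then put
\[
\|\mu\|_*=\sup_p\int\|\rho_p(\,\cdot\,|x_{>p})\|\,d\mu\in[1,\infty].
\]
Regular measures have absolutely continuous finite dimensional marginals. Regularity passes to countable convex combinations, and to probability measures that are absolutely continuous with respect to a regular one.

Every probability measure in $\cB(X)$ is regular, with $\|\mu\|_*\le\|\mu\|$. Indeed, on functions of $x_{\ge p}$ the functional $\varphi\mapsto\mu(\partial_p\varphi)$ is a signed measure of total variation at most $\|\mu\|$. Disintegrating it over $x_{>p}$ gives, up to sign, the distributional derivatives of the conditional laws.

By an \emph{SRB measure} we mean a regular invariant probability measure. This includes all the invariant probability measures in $\cB(X)$, which is the class used in \cite{KL,BK,dM}. See \cite{JJ} for a discussion of other definitions.

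\subsection{Assumptions on the dynamics}

For $\epsilon\in[0,1]$ and a local map $\tau:I\to I$, the map $T:X\to X$ of \cite{dM} is
\[
(Tx)_p=f_{\operatorname{sgn}x_{p+1}}(x_p),\qquad
f_\omega(x)=\begin{cases}\tau(x)&\text{if }x>0,\ \omega=+,\\ \tau(x)-1+\epsilon&\text{if }x>0,\ \omega=-,\\ \tau(x)+\epsilon&\text{if }x\le0,\end{cases}
\]
where $\operatorname{sgn}=\pm$ on $I_\pm$. Small $\epsilon$ means strong coupling. We write $x_p(t)=(T^tx)_p$, $T\mu$ for the image of $\mu$, and $P_f$ for the transfer operator of an interval map $f$. Our assumptions are the following.
\begin{itemize}
\item[(A1)] There are points $-1=\zeta_1<\dots<\zeta_{N+1}=1$, one of which is $0$, such that $\tau$ extends from each $U_i=(\zeta_i,\zeta_{i+1})$ to a $C^2$ map on its closure. Moreover $\kappa=\inf|\tau'|>1$.
\item[(A2)] $\tau(I_\pm)\subset I_\pm$, and $\tau(x-1)=\tau(x)-1$ on $I_+$. There are probability densities $\hinv{\pm}$ on $I_\pm$ and constants $c>0$, $\varsigma<1$ such that
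\[
\Big|P_\tau^n\rho-\hinv{\pm}\textstyle\int\rho\Big|\le c\,\varsigma^n\|\rho\|\qquad\text{for $\rho$ supported in }I_\pm .
\]
\item[(A3)] Either $\kappa>2$, or no singular point is periodic.
\end{itemize}
In (A3), a singular point is the class of some $\zeta_i$ in $\R/\Z$. It is periodic if it lies on a cycle $u_0,u_1,\dots,u_n=u_0$ in $\R/\Z$ in which each $u_{i+1}$ is a one-sided limit of $\tau\bmod1$ at $u_i$. Conditions of this kind are familiar from the stability theory of interval maps \cite{Ke,BlK}. For $\kappa>2$, (A1)--(A3) are just the standing assumptions of \cite{dM}.

The measure $\muinv{+}=\prod_p\hinv{+}(x_p)\,dx_p$ is always invariant. By (A2) and the density of linear combinations of product functions, for finite $\Lambda,\Lambda'$ and every integrable function $G$ on $I^{\Lambda'}\times(0,1]^\Lambda$,
\begin{equation}\label{tensor}
\big(\mathrm{Id}\otimes(P_\tau^n)^{\otimes\Lambda}\big)G\longrightarrow\Big(\int G\,dx_\Lambda\Big)\otimes(\hinv{+})^{\otimes\Lambda}\quad\text{in }L^1 .
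\end{equation}
Let $E_\epsilon=\tau^{-1}\big((-\epsilon,0]\cup(1-\epsilon,1]\big)$, so that $|E_\epsilon|\le N\epsilon/\kappa$. Let $\Gamma_\epsilon$ be the set of $x\in I_-$ whose orbit under $\tau+\epsilon$ never leaves $I_-$.

\subsection{Main results}

Assume (A1)--(A3). There are constants $\epsilon_0,c_0,C>0$, $\sigma<1$ and $R\in\mathbb N$, depending only on $\tau$, such that the next four statements hold for all $\epsilon\in[0,\epsilon_0]$. Convergence of measures means convergence in total variation of every finite dimensional marginal. In the proofs, $C$ may change from line to line.

\begin{theorem}[Phase transition and classification of the phases]\label{thm1}\
\begin{itemize}
\item[(a)] $T^tm^-$ converges to a translation invariant SRB measure $\muinv{-}\in\cB(X)$. For every interval $J\subset\Z$, $\muinv{-}(I_+^J)\le(C\epsilon)^{|J|}\le2^{-|J|}$. In particular $\muinv{-}\ne\muinv{+}$.
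\item[(b)] If $|\Gamma_\epsilon|=0$, the SRB measures are exactly the convex combinations of $\muinv{-}$ and $\muinv{+}$.
\item[(c)] If $|\Gamma_\epsilon|>0$, then $\muinv{-}=\prod_pg(x_p)\,dx_p$ for a density $g$ carried by $\Gamma_\epsilon$. The SRB measures are exactly the countable convex combinations of $\muinv{-}$, $\muinv{+}$ and the frozen interfaces
\[
\prod_{p\le q}g(x_p)\,dx_p\ \prod_{p>q}\hinv{+}(x_p)\,dx_p,\qquad q\in\Z .
\]
\end{itemize}
\end{theorem}

Case (c) is the degenerate case in which the negative phase is free of noise, as happens at $\epsilon=0$. Case (b) holds for all $\epsilon\in(0,\epsilon_0]$ if, for example, $\kappa>2$ and every branch is onto a half of $I$; see the end of Section \ref{class}.

\begin{theorem}[Exponential convergence to equilibrium]\label{thm2}
Let $\mu$ be a regular probability measure, and $\varphi$ a bounded measurable function of $x_\Lambda$, with $\Lambda$ finite.
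\begin{itemize}
\item[(a)] Let $s=\lfloor t/R\rfloor$ and $H_{\Lambda,s}=\bigcup_{p\in\Lambda}I_+^{[p+7s,\,p+10s]}$. Then
\[
\big|T^t\mu(\varphi)-\muinv{-}(\varphi)\big|\le\Big(C|\Lambda|\,\|\mu\|_*\,\sigma^t+2\,T^s\mu(H_{\Lambda,s})\Big)|\varphi|_\infty .
\]
\item[(b)] For every $\alpha\in[0,1)$ there is $\sigma_\alpha<1$ such that, if $\mu\in\cB(K,\alpha,\theta)$ and $\theta|E_\epsilon|\le c_0(1-\alpha)$, then
\[
\big|T^t\mu(\varphi)-\muinv{-}(\varphi)\big|\le CK\theta\,|\Lambda|\,\sigma_\alpha^t\,|\varphi|_\infty .
\]
\end{itemize}
\end{theorem}

For $\kappa\ge3$ the constants depend only on $c$, $\varsigma$ and an upper bound $D_0$ on $2/(\kappa\min|U_i|)+|\tau''/\tau'^2|_\infty$. The convergence theorem of \cite{dM} concerns $\alpha=3\alpha_0$ and $\theta|E_\epsilon|=2\alpha_0$, where $\alpha_0\to4/\kappa$ as $\epsilon\to0$, for $\kappa$ large in terms of $D_0,c,\varsigma$. It is therefore contained in (b).

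A \emph{negative line} is a sequence $p_0,p_1,\dots$ with $p_{t+1}\in\{p_t,p_t-1\}$ and $x_{p_t}(t)\le0$ for each $t$. By the definition of $T$, every site that is negative at time $t$ is the endpoint of a negative line starting at time $0$. Let $\cS$ be the set of $x$ that have an infinite negative line.

\begin{theorem}[Complete convergence]\label{thm3}
If $\mu$ is translation invariant and regular, with $\|\mu\|_*<\infty$, then $T^t\mu\to\mu(\cS)\,\muinv{-}+(1-\mu(\cS))\,\muinv{+}$.
\end{theorem}

\begin{proposition}[Exponential decay of correlations]\label{decay}
Let $\varphi$ and $\psi$ be bounded measurable functions of $x_\Lambda$ and $x_\Omega$, with $\Lambda,\Omega$ finite. Then
\[
\big|\muinv{-}(\varphi\psi)-\muinv{-}(\varphi)\muinv{-}(\psi)\big|\le C|\Lambda\cup\Omega|\,\sigma^{d(\Lambda,\Omega)}|\varphi|_\infty|\psi|_\infty .
\]
If $\psi$ is $C^1$, then also
\[
\big|\muinv{-}(\varphi\circ T^t\,\psi)-\muinv{-}(\varphi)\muinv{-}(\psi)\big|\le C|\Lambda|\,\sigma^t|\varphi|_\infty\big(|\psi|_\infty+\max_p|\partial_p\psi|_\infty\big).
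\]
\end{proposition}

The restrictions on $\kappa$, $\epsilon$ and $\theta$ cannot be dropped.

\begin{proposition}[Optimality]\label{optimal}\
\begin{itemize}
\item[(a)] There is a map satisfying (A1) and (A2), with $\kappa=2$, such that for every $\epsilon\in(0,1/8]$ there are uncountably many mutually singular SRB measures in $\cB(X)$ carried by $I_-^{\Z}$.
\item[(b)] There are such maps with arbitrarily large $\kappa$ for which the same holds at $\epsilon=1/4$.
\item[(c)] Whenever $|E_\epsilon|>0$, some probability measure in $\cB(1,0,4N/|E_\epsilon|)$ converges to $\muinv{+}$.
\end{itemize}
\end{proposition}

Thus, without (A3), the classification and Theorem \ref{thm2}(a) are false. We do not decide whether a second phase always exists when (A3) fails. Nor do we classify invariant measures that are not regular, even if their finite dimensional marginals are absolutely continuous.

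\section{Stability of the negative phase}

\subsection{A Lasota--Yorke inequality for sign histories}

An \emph{input} is a sequence of signs $\omega=(\omega_t)_{t\ge0}$. Put $F^n_\omega=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0}$ and $P_\omega^n=P_{F_\omega^n}$. In the lattice, $x_p(n)=F_\omega^n(x_p)$, where the input $\omega_t=\operatorname{sgn}x_{p+1}(t)$ \emph{depends only on $x_{>p}$}.

For a word $w\in\{\pm\}^{n+1}$, let $\cL^w_\omega\rho=P^n_\omega(\one_Z\rho)$, where $Z$ is the set of $x$ with $\operatorname{sgn}F^j_\omega x=w_j$ for $0\le j\le n$. These operators compose under concatenation of words that overlap in one letter. For the constant word $-$ and $n\ge1$ we have $\cL_\omega^w=Q^n$, where
\[
Q\rho=\one_{I_-}P_{\tau+\epsilon}(\one_{I_-}\rho)
\]
does not depend on the input.

\begin{lemma}\label{LY}
There are $B\ge1$ and $\lambda<1$ such that, for all small $\epsilon$, all inputs and all $n\ge0$,
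\[
\sum_{w\in\{\pm\}^{n+1}}\|\cL^w_\omega\rho\|\le B\big(\lambda^n\|\rho\|+|\rho|\big).
\]
\end{lemma}

\begin{proof}
We start from the usual estimate \cite{LY}. If $F$ is $C^2$ and expanding on $U=(a,b)$, then
\begin{equation}\label{branch}
\|P_F(\one_U\rho)\|=\Big\|\frac{\one_U\rho}{F'}\Big\|\le\frac{\var_U\rho+|\rho(a^+)|+|\rho(b^-)|}{\inf_U|F'|}+\Big|\frac{F''}{F'^2}\Big|_\infty\int_U|\rho(x)|\,dx .
\end{equation}
Suppose $\kappa>2$. We have $|\rho(a^+)|+|\rho(b^-)|\le\var_U\rho+\frac2{|U|}\int_U|\rho(x)|\,dx$. Summing over the $U_i$ gives
\[
\|P_{f_\omega}(\one_{I_-}\rho)\|+\|P_{f_\omega}(\one_{I_+}\rho)\|\le\tfrac2\kappa\|\rho\|+D_0|\rho| .
\]
Iterate this $n$ times. The cut according to the last sign $w_n$ at most doubles the variation, and it is made only once. So $\lambda=2/\kappa$ and $B=2\max\{1,D_0/(1-\lambda)\}$ will do.

Suppose now that no singular point is periodic. Fix $m$ with $(1+2^{N+1})\kappa^{-m}\le\frac12$. If $\ell<\min|U_i|$ and $\epsilon$ are small enough, no orbit segment $(F^j_\omega x)_{0\le j\le m}$ comes twice within $\ell$ of the same singular point modulo $1$. Otherwise a limit of such segments, as $\ell,\epsilon\to0$, would give a periodic singular point.

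Divide $I$ into equal intervals $U$ of length at most $\ell/\sup|\tau'|^m$. Successively for $j=0,\dots,m$, cut each piece of $U$ at the point, if any, that $F^j_\omega$ maps to some $\zeta_i$. There is at most one such point per piece, and the piece containing a given point is cut at most $N$ times. So $U$ ends up in at most $2^N$ pieces, on each of which $F^m_\omega$ is $C^2$ and the word is constant. Apply \eqref{branch} to the pieces, and bound each boundary value by $\var_U\rho+|U|^{-1}\int_U|\rho(x)|\,dx$. The sum in the lemma is then at most $\frac12\|\rho\|+C|\rho|$ for $n=m$, and at most $C\|\rho\|$ for $n<m$. Iteration completes the proof.
\end{proof}

In particular,
\begin{equation}\label{sup}
\|P^n_\omega\rho\|\le2B\|\rho\|,\qquad|P^n_\omega\rho|_\infty\le B\|\rho\| .
\end{equation}
A step $t\to t+1$ of an orbit is an \emph{error} if $x(t+1)>0$ although $x(t)\le0$ or $\omega_t=-$. Errors can be read from the signs and the input, and an error requires $x(t)\in E_\epsilon$. So, for an orbit with initial density $\rho$,
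\begin{equation}\label{err}
\Prob(\text{an error occurs in the first $n$ steps})\le nB|E_\epsilon|\,\|\rho\| .
\end{equation}
If $\rho$ is supported in $I_-$, then $Q\rho$ is the restriction to $I_-$ of the translate of $P_\tau\rho$ by $\epsilon$. Hence $|Q\rho-P_\tau\rho|\le\epsilon\|P_\tau\rho\|$. A telescopic sum, \eqref{sup} for $\epsilon=0$, and (A2) give
\begin{equation}\label{mix}
\Big|Q^n\rho-\hinv{-}\textstyle\int\rho\Big|\le(c\,\varsigma^n+2nB\epsilon)\|\rho\| .
\end{equation}

We now fix the parameters. Choose first an integer $L\ge1000$ large, and then $\epsilon_0$ small, so that for all $\epsilon\le\epsilon_0$ the numbers
\[
\delta=L^{-4},\qquad\eta=c\,\varsigma^L+2LB(2\epsilon+|E_\epsilon|),\qquad C_1=96LB^2\delta^{-2}
\]
satisfy
\begin{equation}\label{param}
5B\lambda^L\le\delta/2,\qquad48B^2\eta\le\delta^2,\qquad4C_1|E_\epsilon|\le1/2 .
\end{equation}
Given a final time $t\ge L$, put $n=\lfloor t/L\rfloor$, $t_0=0$, and $t_k=t-(n-k)L$ for $1\le k\le n$. \emph{Block $k$} is the time interval $[t_{k-1},t_k]$. The first block has length in $[L,2L)$ and the others have length $L$.

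\subsection{Coupling at one site}

\begin{lemma}\label{coupling}
Let $\rho,\rho'$ be probability densities of bounded variation, and $\omega,\omega'$ two inputs. One can construct jointly, and measurably in these data, an orbit $x(\cdot)$ with initial density $\rho$ and input $\omega$, an orbit $x'(\cdot)$ with initial density $\rho'$ and input $\omega'$, and a random set of \emph{matched} blocks, with the following properties.
\begin{itemize}
\item[(i)] The orbits have equal signs throughout a matched block. If block $n$ is matched, then $x(t)=x'(t)$.
\item[(ii)] If block $k-1$ is matched and the inputs agree during block $k$, then block $k$ is matched.
\item[(iii)] Call block $k$ \emph{marked} if it contains an error of either orbit, or if $k\ge2$, both orbits are negative at time $t_{k-1}$, and the block is unmatched. If $\varnothing\ne S\subset\{1,\dots,n\}$ and $\|\rho\|+\|\rho'\|\le2^{\min S}$, then
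\begin{align*}
\Prob(\text{every block of $S$ is marked})&\le\delta^{|S|},\\
\Prob(\text{$x$ has an error in every block of $S$})&\le C_1|E_\epsilon|\,\delta^{|S|}.
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
We first construct the signs, together with random densities $(\rho^{k},\rho'^{k})$ starting from $(\rho^0,\rho'^0)=(\rho,\rho')$. Let $\cF_k$ be generated by the first $k$ steps of the construction. At step $k$, for each word $w$ on block $k$, put
\[
g_w=\cL^w_\omega\rho^{k-1},\qquad g'_w=\cL^w_{\omega'}\rho'^{k-1},\qquad m_w=\min(g_w,g'_w),
\]
where the inputs are restricted to the block. With probability $|m_w|$, declare the block matched and give both copies the word $w$ and the density $m_w/|m_w|$. With the remaining probability $u=1-\sum_w|m_w|$, the block is unmatched. In that case the first copy takes the word $w$ with probability $|g_w-m_w|/u$, and its new density is $g_w-m_w$, normalized. The second copy does the same, independently, with $g'_w-m_w$.

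By induction, for every word $W$ on $[0,t_k]$,
\[
\E\big[\one_{\{\text{the first copy has word }W\}}\,\rho^k\big]=\cL^W_\omega\rho .
\]
Draw $x(t)$ from $\rho^n$ and $x'(t)$ from $\rho'^n$, taking them equal if block $n$ is matched. By the last identity, the word and the endpoint of the first copy have the joint law of those of an orbit with initial density $\rho$. We may therefore draw $x(0)$ from its conditional law given these two data, and likewise $x'(0)$. This proves (i). In the situation of (ii) we have $g_w=g'_w$ for all $w$, so $u=0$.

For (iii), let $V_k=\|\rho^k\|+\|\rho'^k\|$. Since $\|m_w\|\le\|g_w\|+\|g'_w\|$, Lemma \ref{LY} gives
\begin{align*}
\E[V_k|\cF_{k-1}]&=\sum_w\big(2\|m_w\|+\|g_w-m_w\|+\|g'_w-m_w\|\big)\\
&\le5\sum_w\big(\|g_w\|+\|g'_w\|\big)\le\tfrac\delta2V_{k-1}+10B .
\end{align*}
Consequently
\begin{equation}\label{drift}
\E[V_{k+j}|\cF_k]\le(\delta/2)^jV_k+20B\qquad(j\ge0).
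\end{equation}
If $k\ge2$ and both copies are negative at time $t_{k-1}$, then $\rho^{k-1}$ and $\rho'^{k-1}$ are supported in $I_-$. Keeping only the constant word $-$, we get
\[
u\le|Q^L\rho^{k-1}-\hinv{-}|+|Q^L\rho'^{k-1}-\hinv{-}| .
\]
Let $M_k$ be the indicator that block $k$ is marked. The last bound, \eqref{err} and \eqref{mix} show that
\begin{equation}\label{mark}
\E[M_k|\cF_{k-1}]\le\eta V_{k-1}.
\end{equation}

Write $S=\{k_1<\dots<k_r\}$, and put
\[
a_i=\E[M_{k_1}\cdots M_{k_i}V_{k_{i+1}-1}]\quad(0\le i<r),\qquad b_i=\E[M_{k_1}\cdots M_{k_i}]\quad(0\le i\le r).
\]
Then $b_0=1$, and $a_0\le22B$ by \eqref{drift}. For $i\ge1$ we condition on $\cF_{k_i-1}$, after dropping the factor $M_{k_i}$ in $a_i$. By \eqref{drift} and \eqref{mark},
\[
a_i\le\tfrac\delta2a_{i-1}+20B\,b_{i-1},\qquad b_i\le\eta\,a_{i-1}.
\]
Since $48B\eta\le\delta^2$, induction gives $a_i\le48B\delta^{i-1}$ and $b_i\le\delta^i$. This is the first bound in (iii). For the second, use \eqref{err} instead of \eqref{mark} in the last block. The probability is at most $2LB|E_\epsilon|a_{r-1}\le C_1|E_\epsilon|\delta^r$.
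\end{proof}

\subsection{Contours}

This subsection is deterministic. A point $(p,k)\in\Z^2$ has \emph{column} $p$ and \emph{level} $k$. Suppose that some points are declared \emph{bad}. A field of signs $\xi$ is \emph{admissible} if, for $k\ge1$,
\[
\xi(p,k)=+\ \text{ and }(p,k)\text{ not bad}\quad\Longrightarrow\quad\xi(p,k-1)=\xi(p+1,k-1)=+ .
\]
The field $\xi(p,k)=\operatorname{sgn}x_p(t_k)$ is admissible provided $(p,k)$ is bad whenever site $p$ has an error in block $k$.

A \emph{walk} has steps $(-1,0)$, $(1,-1)$ and $(0,1)$, called left, diagonal and up. A left step from $z$ \emph{crosses} $z$. The \emph{cost} of a walk is its number of left steps. A walk of cost $h$ and displacement $(a,b)$ has $h+a$ diagonal steps and $h+a+b$ up steps. Hence
\begin{equation}\label{length}
h\ge\max\{-a,-a-b\},\qquad\text{length}=3h+2a+b .
\end{equation}
A \emph{path} is a self-avoiding walk that crosses only bad points. A path of cost $h$ thus exhibits $h$ distinct bad points. It is \emph{tight} if its length is at most $7h$. There are at most $2\cdot3^{7h}$ possible tight paths of cost $h$ with a given first point, and as many with a given last point.

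An \emph{arch based at level $j$} is a path from $(a,j)$ to $(b,j)$, with $b<a$, that starts with an up step and stays above level $j$ until its end. It \emph{covers} the columns in $(b,a]$, and it crosses a point in each of them. By \eqref{length}, an arch of cost $h$ covers fewer than $h$ columns, has length less than $3h$, and crosses only points with levels in $(j,j+h]$. So at most $h\,27^h\le54^h$ possible arches of cost $h$, based at a given level, cover a given column.

\begin{lemma}\label{contour}
Let $\xi$ be admissible and positive on $(l,r]\times\{k\}$, where $l<r$. Let $0\le j<k$ and $u=(r-l)+(k-j)$. Then one of the following holds, with all crossed points in $(l,r+k-j]\times(j,k]$.
\begin{itemize}
\item[(A)] There is a path from $(r,k)$ to $(l,k)$. It is tight and has cost at least $r-l$.
\item[(B)] A tight path of cost at least $u/4$ starts at $(r,k)$ or ends at $(l,k)$.
\item[(C)] There are arches based at level $j$, crossing pairwise disjoint sets, that cover every column $q\in[l+u/4,\,l+3u/4]$ with $\xi(q,j)=-$.
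\end{itemize}
If level $j$ has no positive point, then (A) holds.
\end{lemma}

\begin{proof}
Start with the straight walk from $(r,k)$ to $(l,k)$. As long as the walk crosses a point $(p,i)$ with $i>j$ that is not bad, replace that step by
\[
(p,i)\to(p+1,i-1)\to(p,i-1)\to(p-1,i-1)\to(p-1,i).
\]
The two new crossed points are positive by admissibility, and they lie one level lower, so the procedure ends. After erasing loops we have a self-avoiding walk on levels $\ge j$. All its crossed points are positive, and those above level $j$ are bad. If it crosses no point of level $j$, then (A) holds by \eqref{length}.

Otherwise let $(a,j)$ and $(b,j)$ be its first and last visits to level $j$. Suppose $a\le l+3u/4$. By \eqref{length}, the part before $(a,j)$ is a path of cost $h\ge l+u-a\ge u/4$ and length at most $3h+(k-j)\le7h$. So (B) holds. If $b\ge l+u/4$, the part after $(b,j)$ has cost $h\ge b-l\ge u/4$ and satisfies the same length bound, so again (B) holds.

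In the remaining case, let $q$ be a column as in (C). Since $b<q\le a$, there are consecutive visits $(a',j)$, $(b',j)$ to level $j$ with $b'<q\le a'$. The piece between them is not a single left step, because $\xi(q,j)=-$. It is therefore an arch covering $q$. Distinct pieces cross disjoint sets by self-avoidance.
\end{proof}

\subsection{The Peierls argument}

\begin{proposition}\label{peierls}
Let $c_0=1/(4C_1)$, let $t\ge L$, and let $J\subset\Z$ be an interval. Then
\[
T^tm^-(I_+^J)\le(4C_1|E_\epsilon|)^{|J|}\le2^{-|J|}.
\]
If $\mu\in\cB(K,\alpha,\theta)$ is a probability measure with $\alpha<1$ and $\theta|E_\epsilon|\le c_0(1-\alpha)$, then
\[
T^t\mu(I_+^J)\le CK\beta^{|J|/4},\qquad\beta=(1+\alpha)/2 .
\]
\end{proposition}

\begin{proof}
Here $(p,k)$ is bad if site $p$ has an error in block $k$. Put $y=2C_1\theta|E_\epsilon|$, so that $y\le(1-\alpha)/2$. We claim that, for every finite set $S$ of points, with set of columns $\Omega$,
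\begin{equation}\label{energy}
\mu\big(I_+^\Lambda\cap\{\text{all points of $S$ are bad}\}\big)\le K\alpha^{|\Lambda|}y^{|\Omega|}\delta^{|S|}.
\end{equation}
Let $A$ be the event in braces, which depends on finitely many coordinates. Fix the coordinates outside $\Omega$, and integrate over those in $\Omega$ from left to right. The condition on column $p$ involves only $x_{\ge p}$. So Lemma \ref{coupling}(iii), with $\rho=\rho'=\frac12\one_I$, bounds the Lebesgue measure of this section of $A$ by $(2C_1|E_\epsilon|)^{|\Omega|}\delta^{|S|}$.

On the other hand, a smooth compactly supported function $G$ satisfies $G\le\int|\partial_\Omega G|\,dx_\Omega$. Apply this to mollifications of a finite dimensional density of $\nu=\one_{I_+^\Lambda}\mu$. It follows that $\nu(A)$ is at most $\Var_\Omega\nu$ times the largest measure of a section. This proves \eqref{energy}.

Apply Lemma \ref{contour} with $(l,r]=J$, $k=n$ and $j=0$. For $m^-\in\cB(1,0,2)$, alternative (A) holds, and the path crosses every column of $J$. The probability is at most $y^{|J|}\sum_{h\ge1}2(3^7\delta)^h\le y^{|J|}$, with $y=4C_1|E_\epsilon|$.

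For general $\mu$, alternatives (A) and (B) have probability at most $K\sum_{h\ge|J|/4}4(3^7\delta)^h\le CK2^{-|J|/4}$. In alternative (C), the range of columns contains $M\ge|J|/2-1$ integers. Scan it from the left as follows. If the current column $q$ has $\xi(q,0)=+$, record a plus and move to $q+1$. Otherwise record an arch covering $q$, of cost $h$ say, and move to $q+h$. Stop on leaving the range.

The recorded arches are distinct, and each crosses the column at which it was recorded. A record with $i$ pluses and arches of costs $h_1,h_2,\dots$ has $i+\sum h_v\ge M$. By \eqref{energy}, its probability is at most
\[
K\alpha^i\prod_vy\,\delta^{h_v}\le K\beta^M(\alpha/\beta)^i\prod_vy\,(\delta/\beta)^{h_v}.
\]
At each stage of the scan, the possible next entries have total weight at most
\[
\alpha/\beta+y\sum_{h\ge1}(54\delta/\beta)^h\le\alpha/\beta+y\le1 .
\]
The sum over all records is therefore at most $K\beta^M$. Since $\beta\ge\frac12$, the proposition follows.
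\end{proof}

\section{Exponential convergence to equilibrium}

Put $R=20L$. Given $t$, let $s=\lfloor t/R\rfloor$ and $k_0=\lfloor s/(3L)\rfloor$. We may assume that $s\ge3L$, since smaller times are absorbed in the constants. Then
\[
20s\le n\le21s,\qquad k_0\ge1,\qquad t_{2k_0}\le s .
\]

\subsection{Coupling of two lattices}

Let $\mu,\mu'$ be regular, with finite $\|\cdot\|_*$ and conditional densities $\rho_p,\rho'_p$. Let $\Lambda$ be finite and $p_*=\max\Lambda+2n$. Draw $x_{>p_*}$ and $x'_{>p_*}$ independently from $\mu$ and $\mu'$. Then, for $p=p_*,p_*-1,\dots$, apply Lemma \ref{coupling} to the densities $\rho_p(\,\cdot\,|x_{>p})$ and $\rho'_p(\,\cdot\,|x'_{>p})$, with the inputs determined by $x_{>p}$ and $x'_{>p}$. The result is a coupling of $\mu$ and $\mu'$.

From now on, a point $(p,k)$ with $1\le k<n$ is bad if block $k$ or block $k+1$ of site $p$ is marked. Points with $p>p_*$ play no role and are declared bad. The sign fields of both copies are admissible.

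Fix a site of $\Lambda$, and translate it to $0$. Let
\[
D=[0,2n]\times(k_0,n-1],\qquad\cR=[0,s]\times[n-1-s,n-1]\subset D .
\]
In this section all paths and arches are required to cross only points of $D$. A \emph{thread} is a sequence of integers $(\gamma_j)_{k_0\le j\le2k_0}$ in $[7s,11s]$ with $0\le\gamma_j-\gamma_{j+1}\le L$. Let $\cA$ be the union of the following events.
\begin{itemize}
\item[$\cA_0$:] $\|\rho_q\|+\|\rho'_q\|>2^{k_0}$ for some $q\in[0,2n]$.
\item[$\cA_1$:] A tight path of cost at least $s/3$ starts or ends in $\cR\cup(\cR-(1,0))$.
\item[$\cA_2$:] For some thread, each $\gamma_j$ is covered by an arch based at level $j$.
\end{itemize}

\begin{lemma}\label{rare}
$\Prob(\cA)\le C(\|\mu\|_*+\|\mu'\|_*)\,\sigma^t$, where $\sigma<1$ depends only on $L$.
\end{lemma}

\begin{proof}
By Markov's inequality, $\Prob(\cA_0)\le(2n+1)2^{-k_0}(\|\mu\|_*+\|\mu'\|_*)$.

If all points of $S\subset D$ are bad, choose for each of them a marked block responsible for it. There are $2^{|S|}$ choices, and each gives at least $|S|/2$ distinct blocks. Applying Lemma \ref{coupling}(iii) to each column, conditionally on those to its right, we obtain
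\[
\Prob\big(\cA_0^c\cap\{\text{all points of $S$ are bad}\}\big)\le(2\sqrt\delta)^{|S|}=(2L^{-2})^{|S|}.
\]
Hence $\Prob(\cA_1\setminus\cA_0)\le4(s+2)^2\sum_{h\ge s/3}(2\cdot3^7L^{-2})^h\le Cs^22^{-s/3}$.

On $\cA_2$, put $j_1=k_0$. Given $j_i\le2k_0$, select an arch based at level $j_i$ that covers $\gamma_{j_i}$. Call its cost $h_i$, and put $j_{i+1}=j_i+h_i$. The selected arches cross points in disjoint ranges of levels, and their total cost $h$ exceeds $k_0$. There are $4s+1$ choices for $\gamma_{j_1}$, and fewer than $2^h$ sequences $(h_i)$ with sum $h$. Given $\gamma_{j_i}$ and $h_i$, there are at most $54^{h_i}$ choices for the arch, and at most $Lh_i+1\le(2L)^{h_i}$ for $\gamma_{j_{i+1}}$. Therefore
\[
\Prob(\cA_2\setminus\cA_0)\le(4s+1)\sum_{h>k_0}\big(2\cdot54\cdot2L\cdot2L^{-2}\big)^h\le Cs\,2^{-k_0}.
\]
Since $s$ and $k_0$ grow linearly with $t$, the lemma follows.
\end{proof}

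Call a point $z$ \emph{passable} if there is a path from $z$ to $z-(1,0)$. Bad points of $D$ are passable.

\begin{lemma}\label{passable}
Suppose that $\cA$ does not occur. Let $\xi$ be an admissible field with $\xi(\gamma_j,j)=-$ along some thread. Then every $z\in\cR$ with $\xi(z)=+$ is passable.
\end{lemma}

\begin{proof}
Let $z=(q,k)$. For each $j\in[k_0,2k_0]$, apply Lemma \ref{contour} with $l=q-1$ and $r=q$. All crossed points lie in $D$. Moreover $18s\le u\le21s$, so that $[l+u/4,\,l+3u/4]\supset[7s,11s]$. Alternative (B) is excluded because $\cA_1$ does not occur. If (C) held for every $j$, then $\cA_2$ would occur. So (A) holds for some $j$.
\end{proof}

\subsection{Paths of disagreement}

\begin{proposition}\label{two}
In the coupling above,
\[
\Prob\big(x_\Lambda(t)\ne x'_\Lambda(t)\big)\le C|\Lambda|(\|\mu\|_*+\|\mu'\|_*)\,\sigma^t+T^s\mu(H_{\Lambda,s})+T^s\mu'(H_{\Lambda,s}).
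\]
\end{proposition}

\begin{proof}
Suppose that $x(s),x'(s)\notin H_{\Lambda,s}$, and that $\cA$ does not occur for the site $0\in\Lambda$. By Lemma \ref{rare} and Lemma \ref{coupling}(i), it suffices to show that block $n$ of site $0$ is matched.

Each copy has a negative site in $[7s,10s]$ at time $s$. A negative line ending there, read at the times $t_j$, is a thread. By Lemma \ref{passable}, every point of $\cR$ that is positive in either copy is passable.

Assume that block $n$ of site $0$ is unmatched. By Lemma \ref{coupling}(i) and (ii), if block $k\ge2$ of a site $q<p_*$ is unmatched, then so is block $k-1$ of site $q$ or block $k$ of site $q+1$. So there are points $z_0=(0,n-1),z_1,\dots,z_s$ of $\cR$, with increments $(1,0)$ or $(0,-1)$, such that for each $z_i=(q,k)$ block $k+1$ of site $q$ is unmatched. Either that block is marked, or one of the copies is positive at $z_i$. In both cases $z_i$ is passable. Write $z_s-z_0=(a,-b)$, so that $a+b=s$.

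If $b\le2a$, travel from $z_s$ to $z_0$. Undo each increment $(0,-1)$ by an up step, and each increment $(1,0)$ by passability. After erasing loops we have a path with displacement $(-a,b)$. By \eqref{length}, it has cost $h\ge a\ge s/3$ and length $3h-2a+b\le3h$.

If $b>2a$, travel from $z_0$ to $z_s$. Realize each increment $(1,0)$ by a diagonal step and an up step. Realize each increment $(0,-1)$ by passability followed by a diagonal step. After erasing loops we have a path of cost $h\ge b-a\ge s/3$ and length $3h+2a-b\le3h$.

In both cases $\cA_1$ occurs, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1}(a) and \ref{thm2}]
Start from $m^-$ and condition on $x_{>b}$. At time $j$, the coordinates in $[a,b]$ have density
\[
\sum_{w^a,\dots,w^b}\ \bigotimes_{q=a}^b\cL^{w^q}_{w^{q+1}}\one_{I_-},
\]
where $w^q$ is the sign history of site $q$ and $w^{b+1}$ is fixed. To bound $\Var_{\{p\}}$, take the variation of the factor $q=p$ and the $L^1$ norms of the others, and sum over $w^a,w^{a+1},\dots$ in this order. Lemma \ref{LY} gives $\|T^jm^-\|\le3B$.

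Apply Proposition \ref{two} to $m^-$ and $T^jm^-$. By Proposition \ref{peierls}, the last two terms are each at most $|\Lambda|2^{-3s}$, uniformly in $j$. Enlarging $\sigma<1$ if necessary, we have $2^{-3s}\le C\sigma^t$. So every finite dimensional marginal of $T^tm^-$ is a Cauchy sequence in total variation. The limit $\muinv{-}$ is invariant under $T$ and under translations. It inherits the bound $\|\muinv{-}\|\le3B$ and the first bound of Proposition \ref{peierls}. This proves Theorem \ref{thm1}(a).

Proposition \ref{two} with $\mu'=\muinv{-}$ now gives Theorem \ref{thm2}(a). For part (b), note that $\|\mu\|_*\le K\theta$, and that $T^s\mu(H_{\Lambda,s})\le CK|\Lambda|\beta^{3s/4}$ by Proposition \ref{peierls}.
\end{proof}

\subsection{Complete convergence}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\ell_p$ be the supremum of the times reached by negative lines with $p_0=p$. Then $\cS=\{\ell_p=\infty\text{ for some }p\}$. We first show that
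\begin{equation}\label{life}
\mu(\ell_p=s)\le C\|\mu\|_*\,\sigma^s .
\end{equation}
We may take $p=9s$. Use the coupling with $\mu'=\mu$, $\Lambda=\{0\}$ and $t=Rs$. Put $\xi(q,k)=-$ if a negative line of $x$ starting at $p$ is at $q$ at time $t_k$, and $\xi(q,k)=+$ otherwise. This field is admissible: a line at $q$ or $q+1$ at time $t_{k-1}$ can be continued along column $q$ through a block without errors.

If $\ell_p=s$, then $\xi$ is negative along a thread and positive on all of level $n-1$. Outside $\cA$, Lemma \ref{passable} would give a path from $(s,n-1)$ to $(0,n-1)$. Such a path is tight and has cost at least $s$, which is impossible outside $\cA_1$. So $\{\ell_p=s\}\subset\cA$, and \eqref{life} follows.

On $\cS^c$, the event $x_q(t)\le0$ requires $t\le\ell_p<\infty$ for some $p\in[q,q+t]$. By \eqref{life} and the Borel--Cantelli lemma, almost surely on $\cS^c$ every site is eventually positive. So the coordinates in any finite set evolve by $\tau$ from some random time on. Decomposing according to this time and using \eqref{tensor}, we get $T^t(\one_{\cS^c}\mu)\to\mu(\cS^c)\muinv{+}$.

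Suppose that $\mu(\cS)>0$, and let $\nu=\mu(\,\cdot\,|\cS)$. The event $\cS$ is translation invariant. Approximating it by local events and translating them, we see that for each $p$ it is measurable with respect to $x_{>p}$, up to a null set. Hence $\nu$ has the same conditional densities as $\mu$, and $\|\nu\|_*<\infty$. Finally,
\[
1-T^s\nu\big(I_+^{[7s,10s]}\big)\ge\nu\big(\exists\,p\in[8s,10s]:\ell_p=\infty\big)=\nu\big(\exists\,p\in[-s,s]:\ell_p=\infty\big)\longrightarrow1 .
\]
By translation invariance and Theorem \ref{thm2}(a), $T^t\nu\to\muinv{-}$.
\end{proof}

\section{Exponential decay of correlations}

\begin{proof}[Proof of Proposition \ref{decay}]
We argue as in \cite{dM}. The first bound is trivial if $d(\Lambda,\Omega)=0$. Otherwise let $t=d(\Lambda,\Omega)-1$. The functions $\varphi\circ T^t$ and $\psi\circ T^t$ depend on disjoint sets of coordinates, so they are independent under $m^-$. It remains to apply Theorem \ref{thm2}, with $\mu=m^-$, to $\varphi$, $\psi$ and $\varphi\psi$.

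For the second bound, assume that $|\psi|_\infty+\max_p|\partial_p\psi|_\infty\le1$, and let $\nu=(2+\psi)\muinv{-}/\muinv{-}(2+\psi)$. Leibniz's rule gives $\|\nu\|\le9B+1$. Also $\nu\le3\muinv{-}$, so $T^s\nu(H_{\Lambda,s})\le3|\Lambda|2^{-3s}$. The correlation equals $\muinv{-}(2+\psi)\,\big(T^t\nu(\varphi)-\muinv{-}(\varphi)\big)$, and Theorem \ref{thm2}(a) applies.
\end{proof}

In particular $\muinv{-}$ is mixing, hence ergodic.

\section{Classification of the SRB measures}\label{class}

The first step is an a priori bound. A result of this kind for other unidirectional couplings is in \cite{KZ}.

\begin{lemma}\label{apriori}
The conditional densities of an SRB measure satisfy $\|\rho_p\|\le2B$ almost surely.
\end{lemma}

\begin{proof}
Let $d(\rho)$ be the $L^1$ distance from $\rho$ to the closed convex set of probability densities with variation at most $2B$. Transfer operators contract $L^1$, and functions of bounded variation are dense. So Lemma \ref{LY} gives $d(P^t_\omega\rho)\to0$ for every probability density $\rho$ and every input.

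The conditional density of $x_p(t)$ given $x_{>p}$ is $P^t_\omega\rho_p(\,\cdot\,|x_{>p})$. By invariance, its conditional expectation given $x_{>p}(t)$ is $\rho_p(\,\cdot\,|x_{>p}(t))$. Jensen's inequality and dominated convergence give $\E\,d(\rho_p)\le\E\,d(P^t_\omega\rho_p)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(b)]
Let $\nu$ be an SRB measure. Subtract from it the largest multiple of $\muinv{-}$ that leaves a nonnegative measure $\nu'$. The measure $\min(\nu',\muinv{-})$ is invariant, because it dominates its image, which has the same mass. By ergodicity it is a multiple of $\muinv{-}$, so it vanishes. It therefore suffices to prove that an SRB measure $\nu$ singular with respect to $\muinv{-}$ equals $\muinv{+}$.

By singularity, there are local functions with $|\varphi|_\infty\le1$ for which $\nu(\varphi)-\muinv{-}(\varphi)$ is arbitrarily close to $2$. For fixed $\Lambda$ and large $s$, we have $H_{\Lambda,s}\subset I_+^{[8s,9s]}$. So invariance, Lemma \ref{apriori} and Theorem \ref{thm2}(a) imply that $\nu(I_+^{[8s,9s]})\to1$. For fixed $\gamma>0$, the interval $[\gamma t,2t]$ is covered by a bounded number of such intervals. Hence
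\begin{equation}\label{gap}
\nu\big(I_+^{[\gamma t,2t]}\big)\to1\qquad\text{as }t\to\infty .
\end{equation}
This forces long negative lines to be nearly vertical. We now show that such lines are improbable.

We have $|Q^j\one_{I_-}|\to|\Gamma_\epsilon|=0$. By Lemma \ref{LY},
\[
\|Q^{2j}\rho\|\le B\big(2B\lambda^j+|Q^j\one_{I_-}|\big)\|\rho\| ,
\]
so some power of $Q$ is a strict contraction for $\|\cdot\|$. Combining this with \eqref{sup} and Lemma \ref{apriori}, we find $C_2\ge1$ and $\vartheta<1$, depending on $\epsilon$, with the following property. Conditionally on $x_{>q}$, site $q$ is negative at $j+1$ prescribed consecutive times with probability at most $C_2\vartheta^j$. A prescribed line of duration $t$ with $i$ sideways steps consists of $i+1$ vertical segments in distinct columns. It is therefore negative with probability at most $C_2^{i+1}\vartheta^{t-i}$.

Fix $p$. If $x_p(t)\le0$, a negative line ending there starts in $[p,p+t]$. For large $t$, on the event in \eqref{gap}, it has at most $2\gamma t$ sideways steps. Thus
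\[
\nu(x_p\le0)=\nu(x_p(t)\le0)\le o(1)+\sum_{i\le2\gamma t}\binom ti C_2^{i+1}\vartheta^{t-i}.
\]
For $\gamma$ small enough, the right side tends to $0$. So all sites are positive almost surely, and $\nu=\muinv{+}$ by \eqref{tensor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(c)]
The Ces\`aro means of $Q^j\one_{I_-}$ have bounded variation, uniformly, and mass at least $|\Gamma_\epsilon|>0$. By Helly's theorem, $Q$ fixes a probability density $g$. It is carried by $\Gamma_\epsilon$, and $\|g\|\le B$ by Lemma \ref{LY}. The product of copies of $g$ is invariant and has no positive site, so it equals $\muinv{-}$ by Theorem \ref{thm2}(a). The frozen interfaces are clearly SRB measures.

Let $\nu$ be an SRB measure, and fix $p$. The event $\{x_p\in\Gamma_\epsilon\}$ is forward invariant, hence invariant up to a null set. If its complement has positive measure, then $\nu'=\nu(\,\cdot\,|x_p\notin\Gamma_\epsilon)$ is an SRB measure. We claim that $x_p$ and $x_{p+1}$ are $\nu'$-almost surely positive.

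Suppose that $\nu'(x_{p+1}\le0)>0$. Condition on a typical $x_{>p}$ with $x_{p+1}\le0$, and let $\tilde\rho$ be the restriction to $I_-$ of the density of $x_p(1)$. By Lemmas \ref{apriori} and \ref{LY}, $\|\tilde\rho\|\le3B^2$ and $\int\tilde\rho\ge1-B|E_\epsilon|\ge1-\eta$. Applying \eqref{mix} to $\tilde\rho$ and to $g$, and using \eqref{param}, we get
\[
|Q^L\tilde\rho-g|\le3B^2\eta+\eta+B\eta<1 .
\]
So $Q^L\tilde\rho$ and $g$ are not mutually singular. Thus $x_p(L+1)\in\Gamma_\epsilon$ with positive $\nu'$-probability, contradicting the invariance of $\nu'$.

Hence $x_{p+1}$ is $\nu'$-almost surely positive at all times. Then $\{x_p>0\}$ is forward invariant, and so invariant, up to a $\nu'$-null set. A negative $x_p$ would thus stay negative forever, that is, belong to $\Gamma_\epsilon$. This proves the claim.

It follows that, $\nu$-almost surely, there is $q\in\Z\cup\{\pm\infty\}$ such that $x_p\in\Gamma_\epsilon$ for $p\le q$ and $x_p>0$ for $p>q$. The value of $q$ is preserved by $T$, so we may condition on it. For $q=-\infty$ we obtain $\muinv{+}$, by \eqref{tensor}. For $q=+\infty$ we obtain $\muinv{-}$, by Lemma \ref{apriori} and Theorem \ref{thm2}(a).

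For finite $q$, replace $x_{>q}$ by independent variables with density $g$. This gives an SRB measure with $q=+\infty$, so the law of $x_{\le q}$ is the product of copies of $g$. The two sides of the interface evolve separately. Invariance and \eqref{tensor} then identify the measure as the frozen interface.
\end{proof}

We can now justify the example given after Theorem \ref{thm1}. Let $\kappa>2$ and $\epsilon>0$, and let all branches be onto. If $|\Gamma_\epsilon|>0$, then $g$ is positive on an interval, so $\Gamma_\epsilon$ contains an interval up to a null set. An interval that contains no $U_i$ meets at most two of them. Its image therefore contains an interval at least $\kappa/2$ times as long. By forward invariance, $\Gamma_\epsilon$ contains some $U_i$ up to a null set. This is impossible, since $|U_i\cap E_\epsilon|>0$.

\section{Optimality of the assumptions}

\begin{proof}[Proof of Proposition \ref{optimal}]
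It suffices to define $\tau$ on the intervals $A_i=(\frac{i-1}8,\frac i8)$, $1\le i\le8$.

For (a), put $\tau(x)=b-2|x-b|$ for $|x-b|<\frac18$ and $b\in\{\frac14,\frac34\}$. Map $A_1$, $A_4$, $A_5$ and $A_8$ affinely onto $(0,1)$. Then $\kappa=2$. For $0<\epsilon\le\frac18$, the map $\tau+\epsilon$ acts as a full tent map on each of the two intervals $[b-1-\epsilon,\,b-1+\epsilon]$.

For (b), divide each $A_i$ into $M\ge3$ equal parts. Map each part affinely onto $A_i-\frac14$ if $i\in\{4,5\}$, and onto $(0,1)$ otherwise. Then $\kappa=M$, and $\tau+\frac14$ maps each of $A_4-1$ and $A_5-1$ onto itself with $M$ full affine branches.

In both cases $\tau$ is an expanding, piecewise affine Markov map, and $\tau^2$ sends each branch in $I_+$ onto $I_+$, up to finitely many points. So (A2) holds, by the spectral gap for mixing piecewise expanding maps \cite{Ba}. In both cases we have found two disjoint subintervals of $I_-$ on which $\tau+\epsilon$ preserves Lebesgue measure. Choose one of them at each site, and take the product of the uniform distributions. This gives uncountably many mutually singular invariant measures in $\cB(X)$.

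For (c), note that $E_\epsilon\cap I_-$ contains an interval of length at least $|E_\epsilon|/(2N)$. The product of the uniform distributions on it belongs to $\cB(1,0,4N/|E_\epsilon|)$. After one step all sites are positive, and \eqref{tensor} gives convergence to $\muinv{+}$.
\end{proof}

\end{document}
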